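# Randomly Varying Magnetic Fields Restore the Symmetry of Core-shell Ising Nanoparticles at Every Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract:** Monte Carlo studies report that Ising ferromagnets remain ordered in a weak field that is uniform in space and random in time, and that core-shell nanoparticles undergo two nonequilibrium transitions in such a field. We prove that this order does not persist. In every dimension, at every positive temperature and for every nondegenerate field distribution, a ferromagnet of spins 1/2 and 1 forgets its initial state at an exponential rate independent of its size. For a nanoparticle of side $L$ in a symmetrically distributed field, observed for a time $\tau$, the core, shell and total order parameters are $O(\tau^{-1/2}+L^{-1})$ for either sign of the interface coupling. The reversal time is bounded in $L$, and the limiting energy is infinitely differentiable in the temperature. Two sharp transitions are recovered if the field width is sent to zero before the observation time is sent to infinity.

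## 1. Introduction

The effect of a quenched random field on the Ising ferromagnet is well established. A weak field destroys long-range order in two dimensions but not in three [1–3]. A field that is uniform in space and random in time has been studied mainly by mean-field theory and simulation.

Hausmann and Ruján [4] found a symmetry-breaking transition under a binary field, both in mean-field theory and in simulations on the square lattice. Acharyya [5] obtained a phase boundary for a uniformly distributed field. Alonso and Muñoz [6] compared several kinds of temporal disorder. Most recently, Oliver-Bonafoux, Toral and Chakrabarti [7] simulated a Gaussian field in two dimensions. They found symmetry restoration just below the equilibrium critical temperature. At lower temperatures they reported a ferromagnetic phase whose escape time diverges with the system size. They could not exclude that this phase disappears for infinite observation times, but considered it unlikely.

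For nanoparticles, Vatansever and Acharyya [8] simulated a spin-1/2 core inside a spin-1 shell. They located two lines of susceptibility peaks in the plane of temperature and field width, and interpreted them as second-order transitions.

In this paper we prove that neither the ordered phases of [8] nor the ferromagnetic phase of [7] survive the limit of large size and long observation. We know of no earlier proof of this kind in two or more dimensions. The closest rigorous results concern a constant nonzero field, in which the dynamics relaxes exponentially [9–11], and small perturbations of that dynamics [11].

Nucleation theory [12] suggests that a long run of negative field values reverses a sample of any size. This does not settle the problem. Such a run leaves a small density of spins that remember the initial state, and their influence may spread during the exponentially long wait for the next run. Our main new step, Theorem 1, removes this remainder exactly. Its proof compares two derivatives in the spirit of Aizenman and Grimmett [13] and uses censoring of updates [14,15]. The passage to random fields is the splitting argument of Dubins and Freedman [16].

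Section 2 defines the model. Section 3 states, proves and discusses the results, and Section 4 summarizes them and lists what remains open.

## 2. Model and Method Details

The particle is a cube of side $L=L_c+2L_{sh}$ in $\mathbb Z^3$ with free boundaries. A central cube of side $L_c$ carries spins $\sigma_x=\pm1/2$, and the surrounding shell carries spins $\sigma_x=0,\pm1$. The numbers of sites are $N_c$, $N_{sh}$ and $N=L^3$. The Hamiltonian is

$$H=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y-h(t)\sum_x\sigma_x. \tag{1}$$

The coupling is $J_c>0$ in the core, $J_{sh}>0$ in the shell and $J_{int}$, of either sign, across the interface.

The field is constant during each unit of time. Its successive values are independent, with a common law that is not concentrated at one point. In [8] this law is uniform on $[-h_0/2,h_0/2]$; we read the zero-average condition there as a condition on the law.

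Each site is updated at rate one by the Metropolis rule at $\beta=1/k_BT\in(0,\infty)$. One of the other spin values is proposed uniformly and accepted with probability $\min(1,e^{-\beta\Delta H})$. All proofs also apply to the heat-bath rule.

For $\alpha=c,sh$, let $m_\alpha(t)$ be the magnetization per site of component $\alpha$. The order parameters are

$$Q_\alpha=\frac1\tau\sum_{t=t_0+1}^{t_0+\tau}m_\alpha(t),\qquad O_\alpha=\frac{N_\alpha}{N}Q_\alpha,\qquad O_{tot}=O_c+O_{sh}. \tag{2}$$

Equation (6) of [8] prints $N_c$ in both numerators. We use $N_\alpha$, so that $O_{tot}$ is the time-averaged total magnetization.

By a *ferromagnet* we mean the model (1) on any finite $\Lambda\subset\mathbb Z^d$, with spin 1/2 or spin 1 at each site and $0\le J_{xy}\le J$. Constants may depend on $d$, $J$, $\beta$ and the field law or field values under discussion. They never depend on $\Lambda$, and they are uniform for $\beta$ in compact subsets of $(0,\infty)$.

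Configurations are ordered site by site, with extreme elements $+$ and $-$. One law *dominates* another if it gives at least as large a mean to every increasing function. We write $P^g_t$ for the semigroup in the constant field $g$. Distances are in the maximum norm, and $B_R$ is the set of sites within distance $R$ of a given site $x$. Two standard properties are used throughout.

**Monotonicity.** Propose each value $s$ at $x$, including the current one, at rate $1$ for spin 1/2 and rate $1/2$ for spin 1. Accept it if a uniform variable is below $\exp[\beta(s-\sigma_x)(\sum_yJ_{xy}\sigma_y+h)]$. Drive two copies $\sigma\le\sigma'$ of a ferromagnet, in fields $h\le h'$, with the same proposals and uniform variables. If $\sigma_x\le s\le\sigma'_x$, every outcome preserves the order. If $s>\sigma'_x$, acceptance by the lower copy implies acceptance by the upper one. The case $s<\sigma_x$ is symmetric. The order is therefore preserved at all times.

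**Locality.** Influence travels only along chains of updates at successively neighbouring sites. A chain of $R$ updates ends at $x$ within time $t$ with probability at most $(4dt)^R/R!$. This is at most $e^{-R}$ when $R\ge vt$, where $v=4de^2$. Outside this event, $\sigma_x(t)$ is determined by the field and by the initial spins, couplings and updates in $B_R$. This holds for couplings of either sign.

## 3. Results and discussion

### 3.1 Main results

The first result says that, after a size-independent time, an arbitrarily small difference in field outweighs any difference in initial state.

**Theorem 1 (order reversal).** *Let $a<b$. There is an integer $t_1$ such that, for every ferromagnet and every increasing function $f$,*

$$P^a_{t_1}f(+)\le P^b_{t_1}f(-).$$

The inequality has no error term, and $f$ may depend on all the spins.

**Theorem 2 (loss of memory).** *There are $C,c>0$ such that, for every randomly driven ferromagnet, every increasing $f$, all initial states $\sigma,\sigma'$ and all integers $t\ge0$,*

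$$|\mathbb E_\sigma f(\sigma(t))-\mathbb E_{\sigma'}f(\sigma(t))|\le Ce^{-ct}\,[f(+)-f(-)].$$

*The total-variation mixing time is at most $C(1+\log|\Lambda|)$.*

**Theorem 3 (the nanoparticle).** *Let the field law be symmetric, and let $J_{int}$, the initial state and $t_0$ be arbitrary.*

*(a) For all $L_c,L_{sh},\tau\ge1$,*

$$\sqrt{\mathbb E Q_\alpha^2}\le C\Big(\frac1{\sqrt\tau}+\frac1{L_\alpha}\Big)\quad(\alpha=c,sh),\qquad \sqrt{\mathbb E O_\alpha^2}\le C\Big(\frac1{\sqrt\tau}+\frac1{L}\Big)\quad(\alpha=c,sh,tot).$$

*(b) The mean time until the total magnetization is negative is bounded uniformly in $L_c$ and $L_{sh}$.*

*Both statements also hold when a unit of time consists of exactly $N$ updates at random sites, as in [8]. In continuous time with $J_{int}\ge0$, the terms $1/L_\alpha$ and $1/L$ can be dropped.*

**Theorem 4 (no thermal singularity).** *Let $L\to\infty$ with $N_c/N$ converging. The stationary mean exchange energy per site converges to a function that is independent of $J_{int}$ and infinitely differentiable in $T$ on $(0,\infty)$.*

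The point of Theorem 3 is its uniformity. Any finite system eventually reverses, but without a field the time needed at low temperature diverges with $L$. Here the order parameters $O_\alpha$ vanish however $L$ and $\tau$ tend to infinity. The constants can be enormous at low temperature and small width, so there is no conflict with the finite-time data of [7,8].

### 3.2 Relaxation in a constant field

Fix $0<g_1<g_2$ and consider constant fields $g\in[g_1,g_2]$. For the homogeneous spin-1/2 model, estimates of the following kind are known [9–11]. We prove the versions we need, which are uniform over all ferromagnets.

Let $\langle\cdot\rangle_R^\pm$ be the Gibbs measure on $B_R$ with all other spins frozen at their largest or smallest values. Let $\langle\cdot\rangle^0_R$ be the measure with the bonds leaving $B_R$ removed. Define $w(R)$ as the supremum of $\langle\sigma_x\rangle^+_R-\langle\sigma_x\rangle^-_R$ over ferromagnets, sites $x$ and fields $g$.

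**Lemma 1.** $w(R)\le Ce^{-cR}$.

*Proof.* Following Griffiths [17], write a spin 1/2 as $\xi/2$. Write a spin 1 as $(\xi_1+\xi_2)/2$ with an extra weight $2^{\xi_1\xi_2/2}$. This gives a ferromagnet of spins $\xi_i=\pm1$ with degrees at most $D=4d+1$, dimensionless couplings $K_e\le K$ and field $\eta=\beta g/2$. Let $o$ be a vertex at $x$ and put $r=\lfloor R/2\rfloor$. We compare both boundary conditions with $\langle\xi_o\rangle^0_r$.

*Plus boundary.* By the switching lemma for random currents [18], the covariance $\langle\xi_o;\xi_i\rangle^0_r$ equals $\langle\xi_o\xi_i\rangle^0_r$ times a probability. It is the probability that $o$ is not connected to the ghost vertex in the sum of a current with sources $\{o,i\}$ and an independent sourceless current (see also [19]).

Condition on the currents along the non-ghost edges. The event requires that the cluster of $o$ contain $i$ and that all its ghost edges be empty. In the sourceless current, the ghost edges are now independent with prescribed parities, and each is empty with probability at most $1/\cosh\eta$. Hence

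$$\langle\xi_o;\xi_i\rangle^0_r\le(\cosh\eta)^{-\mathrm{dist}(o,i)}.$$

The plus boundary adds fields between $0$ and $DK$ on the outer layer of $B_r$. By the GHS inequality [20], the mean of $\xi_o$ is concave in a common multiplier of these fields, so its increase is at most the linear response. Therefore

$$\langle\xi_o\rangle^+_R\le\langle\xi_o\rangle^+_r\le\langle\xi_o\rangle^0_r+Cr^{d-1}(\cosh\eta)^{-r}.$$

*Minus boundary.* Given the spins in $B_R$, open each edge with equal ends with probability $1-e^{-2K_e}$ [21]. Let $\mathcal C$ be the set of vertices joined to the frozen spins by open paths. Let $A_j$ be those at open-path distance $j$ from the frozen spins, and let $V_j$ be the number at distance greater than $j$.

Condition on $A_1,\dots,A_j$. The remaining vertices form an Ising system linked to the outside only by at most $D|A_j|$ edges to the minus spins of $A_j$. Flip $A_j$ together with the $V_j$ vertices joined to it. This is a bijection onto the spin and edge configurations with plus spins on $A_j$, and it multiplies the weight by $e^{2\eta V_j}$. In terms of the two partition functions,

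$$\mathbb E[e^{2\eta V_j}\mid A_1,\dots,A_j]=\mathcal Z^+/\mathcal Z^-\le e^{2KD|A_j|}.$$

Put $\lambda=KD/\eta$. By Markov's inequality, except with probability $Re^{-\eta R/4}$,

$$V_j<\lambda|A_j|+R/8\qquad\text{for all }1\le j\le R/4.$$

Suppose that this holds and that $\mathcal C$ meets $B_r$. Then $V_j\ge R/4$ for these $j$, so $V_j<2\lambda|A_j|$. It follows that $V_{j-1}=V_j+|A_j|\ge(1+1/(2\lambda))V_j$. Thus $V_0$ is exponentially large in $R$, which contradicts $V_0\le2(2R+1)^d$ for large $R$.

So $\mathcal C$ meets $B_r$ with probability at most $Re^{-\eta R/4}$. Given any $\mathcal C$ that misses $B_r$, the other spins form a system with free boundary containing $B_r$. Griffiths' inequality then gives

$$\langle\xi_o\rangle^-_R\ge\langle\xi_o\rangle^0_r-2Re^{-\eta R/4}.$$

Combining the two bounds proves the lemma. ∎

We next introduce an auxiliary chain in which influence has strictly finite speed. Let $\pi_x^g(\cdot\mid\sigma)$ be the conditional Gibbs law of the spin at $x$. For $g$ in a compact interval there are $q,\kappa>0$ such that:

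- every spin value has probability at least $q$;
- for every non-minimal value $s$, the tail $\pi_x^g([s,\infty)\mid\sigma)$ increases with $\sigma$ and has $g$-derivative at least $\kappa$.

In the *parallel chain*, all spins $X_k(x)$ are drawn simultaneously from $\pi^g_x(\cdot\mid X_{k-1})$, by inverting the distribution function at independent uniform variables $U_{k,x}$. Copies driven by the same variables stay ordered. Let $X^\pm$ start from $\pm$, and let $\delta(k)$ be the supremum of $\mathbb P(X_k^+(x)\ne X_k^-(x))$ over ferromagnets, sites and $g\in[g_1,g_2]$.

**Lemma 2.** $\inf_{\ell\ge1}\ell^d\delta(\ell)=0$.

*Proof.* The lattice is bipartite, so the product of the even and odd marginals of the Gibbs measure is stationary for $X$. The same holds for the chains $Y^\pm$ run in $B_R$ with the outside frozen at $\pm$. Their stationary means at $x$ are therefore $\langle\sigma_x\rangle_R^\pm$.

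Any two copies of $Y^+$, or of $Y^-$, merge in one step with probability at least $q^{|B_R|}$. Placing $X^\pm$ between these chains gives

$$\delta(k)\le w(R)+4\big(1-q^{(2R+1)^d}\big)^k.$$

Hence $\delta(k)\to0$. To get a rate we use the recursion of Martinelli and Olivieri [9],

$$\delta(2k)\le(2R+1)^d\delta(k)^2+w(R). \tag{3}$$

To prove (3), note that $X^\pm_k$ disagree somewhere in $B_R$ with probability at most $|B_R|\delta(k)$. Given this, they disagree at $x$ after $k$ more steps with probability at most $\delta(k)$.

Otherwise both agree on $B_R$ with a stationary copy $X^{st}_k$. They then remain between the chains $Y^\pm$ started from $X_k^{st}$. The law of $X_k^{st}$ on $B_R$ lies between the stationary laws of $Y^-$ and $Y^+$, by monotone coupling. So the mean of $Y^+(x)-Y^-(x)$ is at most $w(R)$ at all later times. This proves (3).

Take $R$ to be a large multiple of $\log(1/\delta(k))$. Lemma 1 and (3) give $\delta(2k)\le\delta(k)^{3/2}$ for all large $k$. Thus $\delta(2^jk_0)\le e^{-(3/2)^j}$ for some $k_0$ and all $j$. ∎

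### 3.3 Order reversal

The next lemma is the central step. Memory of the initial state can survive only along a cluster of rare space-time blocks. We cut this cluster at a time when its cross-section is small compared with its past volume. The rarity of the cluster then pays for prescribing every spin in the cross-section.

**Lemma 3.** *There is an $n$ such that, for every ferromagnet, the law of $X_n$ started from $+$ in the field $g_1$ is dominated by the law of $X_n$ started from $-$ in the field $g_2$.*

*Proof.* Fix an increasing $f$. Start with independent spins, each maximal with probability $p$ and minimal otherwise, and put $F(p,g)=\mathbb Ef(X_n)$. We will choose $n$ so that

$$\partial_pF\le(g_2-g_1)\,\partial_gF\qquad\text{on }[0,1]\times[g_1,g_2]. \tag{4}$$

Then $F$ is nondecreasing along the segment from $(1,g_1)$ to $(0,g_2)$, which is the claim.

*Step 1: derivatives.* Let $u_k(\sigma)$ be the mean of $f$ after $n-k$ steps from $\sigma$. It is increasing. For a set $A$ of sites, let $\Delta_Au(\sigma)$ be the value of $u$ with all spins in $A$ made maximal, minus its value with them made minimal. This depends only on $\sigma$ outside $A$. Put $I_{k,y}=\mathbb E\,\Delta_{\{y\}}u_k(X_k)\ge0$. Differentiating each one-site law in turn gives

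$$\partial_pF=\sum_xI_{0,x},\qquad \partial_gF\ge\kappa\sum_{k=1}^n\sum_yI_{k,y}. \tag{5}$$

For $k\ge1$ we also have

$$\mathbb E\,\Delta_Au_k(X_k)\le q^{-|A|}\sum_{y\in A}I_{k,y}. \tag{6}$$

Indeed, raising the spins of $A$ one at a time writes $\Delta_Au_k$ as a sum of terms $\Delta_{\{y\}}u_k$, each evaluated with a fixed pattern on $A$. Given $X_{k-1}$ and the spins of $X_k$ outside $A$, each pattern has probability at least $q^{|A|}$.

*Step 2: blocks.* By Lemma 2, choose $\ell$ so that $\rho=\ell^d\delta(\ell)$ satisfies

$$2^{7^d}\cdot2\rho^{1/3^d}\le\tfrac12. \tag{7}$$

Tile space by cubes of side $\ell$, indexed by $\mathbb Z^d$. Divide time into slabs, with slab $j$ consisting of the steps $(j-1)\ell+1,\dots,j\ell$. For a set $Z$ of cubes, let $Z^{(r)}$ be the cubes whose indices are within distance $r$ of $Z$.

The output of a slab on a cube $z$ depends only on the input on $z^{(1)}$ and on that slab's variables $U$ in $z^{(1)}$. Call $z$ *good* in the slab if this output is the same for all inputs, and *bad* otherwise. By monotonicity, a cube is bad with probability at most $\rho$.

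*Step 3: where to cut.* Fix a site $x$, lying in the cube $z_0$, and put $W_0=\{z_0\}$. Define recursively

$$Z_j=\{z\in W_{j-1}^{(1)}: z\text{ is bad in slab }j\},\qquad W_j=Z_j^{(2)},\qquad G_j=|Z_1|+\dots+|Z_j|.$$

Then $W_j\subset z_0^{(3j)}$, so $G_j\le j(6j+1)^d$.

Choose $M\ge2$ so large that

$$q^{-(5\ell)^d/M}\le2,\qquad \sum_{G\ge M}2^{-G}(9G\ell)^d\le\kappa(g_2-g_1). \tag{8}$$

Let $k$ be the first $j\ge1$ with $M|Z_j|\le G_j$. For $j<k$ we have $G_j\ge(1-1/M)^{-(j-1)}$. Since $G_j$ grows at most polynomially, $k$ is bounded by a deterministic number $k_{max}(M,d)$. Set $n=\ell k_{max}$.

Consider the two copies of $X$ obtained by making the initial spin at $x$ maximal or minimal. By induction, they differ at time $j\ell$ only inside $Z_j$. If $Z_k$ is empty, they have merged. The Markov property at the stopping time $k\ell$ therefore gives

$$I_{0,x}\le\sum_\gamma\mathbb E\big[\mathbf 1_\gamma\,\Delta_{W_k}u_{k\ell}(X_{k\ell})\big]. \tag{9}$$

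Here $\gamma$ runs over the possible sequences $(Z_1,\dots,Z_k)$ with $Z_k\neq\emptyset$, and $\mathbf 1_\gamma$ indicates that $\gamma$ occurs. The size $G=G_k$ of such a sequence satisfies $G\ge M|Z_k|\ge M$ and $G\ge k$.

*Step 4: decoupling.* Fix $\gamma$, so that $k$ and all the sets $Z_j,W_j$ are deterministic. Let $\mathcal U$ consist of the variables $U$ of slab $j$ located in $Z_j^{(1)}$, for all $j\le k$. The occurrence of $\gamma$ implies two events:

- $E_{bad}$: for each $j\le k$, all cubes of $Z_j$ are bad in slab $j$;
- $E_{good}$: for each $j\le k$, all cubes of $W_{j-1}^{(1)}\setminus W_j$ are good in slab $j$.

The event $E_{bad}$ is determined by $\mathcal U$. If $z\notin W_j$, then $z^{(1)}$ is disjoint from $Z_j^{(1)}$, so $E_{good}$ does not involve $\mathcal U$.

On $E_{good}$, the configuration $X_{j\ell}$ outside $W_j$ does not depend on $\mathcal U$ either. This follows by induction on $j$. A cube outside $W_j$ uses no variable of $\mathcal U$ in slab $j$, and either it is good or all its input lies outside $W_{j-1}$.

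Consequently $\mathbf 1_{E_{good}}\Delta_{W_k}u_{k\ell}(X_{k\ell})$ is independent of $E_{bad}$. The term of $\gamma$ in (9) is therefore at most

$$\mathbb P(E_{bad})\;\mathbb E\,\Delta_{W_k}u_{k\ell}(X_{k\ell}).$$

At least $G/3^d$ of the required bad blocks have spatial indices in one class modulo 3, and these blocks are independent. Hence $\mathbb P(E_{bad})\le\rho^{G/3^d}$. The set $W_k$ contains at most $(5\ell)^dG/M$ sites. By (6) and (8), the term of $\gamma$ is at most

$$\big(2\rho^{1/3^d}\big)^G\sum_{y\in W_k}I_{k\ell,y}.$$

*Step 5: summation.* With $Z_0=\{z_0\}$, each $Z_j$ is a subset of $Z_{j-1}^{(3)}$ and can be specified by $7^d|Z_{j-1}|$ binary digits. A sequence of size $G$ needs at most $7^d(1+G_{k-1})\le7^dG$ digits. There are thus at most $2^{7^dG}$ such sequences. Every site of $W_k$ is within distance $4G\ell$ of $x$. Using (7),

$$I_{0,x}\le\sum_{G\ge M}2^{-G}\sum_{k'=1}^n\ \sum_{y:\,|y-x|\le4G\ell}I_{k',y}.$$

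Sum over $x$. For given $G$, each $y$ is counted at most $(9G\ell)^d$ times. Now (8) and (5) give (4). ∎

**Proof of Theorem 1.** By spin reversal we may assume $b>0$. Choose $0<g_1<g_2$ with $a<g_1$ and $g_2<b$.

In the field $a$, allow only even sites and only odd sites to update during alternate intervals of length $\theta$. Let $\nu_t$ be the law of this censored process started from $+$. The censoring inequality [14,15] says that $\nu_t$ dominates the uncensored law. We recall its proof.

Both sublattice semigroups are monotone and reversible for the Gibbs measure $\pi$. Hence the density $\phi_{t'}=\nu_{t'}/\pi$, which is increasing at time zero, remains increasing. Let $f$ be increasing, put $u=P^a_{t-t'}f$, and let $c'$ denote the suppressed rates at time $t'$. Then

$$\frac{d}{dt'}\nu_{t'}(P^a_{t-t'}f)=\frac12\sum_{\sigma,\sigma'}\pi(\sigma)c'(\sigma,\sigma')\,[\phi_{t'}(\sigma')-\phi_{t'}(\sigma)]\,[u(\sigma')-u(\sigma)]\ge0,$$

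because configurations that differ at one site are comparable. Integration gives $P^a_tf(+)\le\nu_t(f)$. Symmetrically, the uncensored process from $-$ in the field $b$ dominates its censored version.

During one interval the active spins evolve independently. They converge to their conditional Gibbs laws uniformly in the neighbouring spins. Take $\kappa$ for the interval $[a,b]$, and choose an integer $\theta$ for which all tail probabilities are within $\kappa\min(g_1-a,\,b-g_2)$ of their limits. One interval in the field $a$ is then dominated by a heat-bath update of the active sublattice in the field $g_1$. One interval in the field $b$ dominates such an update in the field $g_2$. Heat-bath updates are monotone, so these comparisons can be iterated.

It remains to compare the two alternating heat-bath chains. After step $n$, the sublattice just updated has the same law as in the parallel chain $X_n$. The whole configuration after step $n+1$ is obtained from that sublattice by a rule that is monotone in the spins and in the field. Lemma 3 therefore proves the theorem with $t_1=(n+1)\theta$. ∎

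### 3.4 The random field and the nanoparticle

**Proof of Theorem 2.** Choose $a<b$ with $\mathbb P(h\le a)>0$ and $\mathbb P(h\ge b)>0$. Let $\varepsilon$ be the $t_1$-th power of the smaller of these probabilities. Let $\Pi$ be the transition kernel for one unit of time, averaged over the field. It maps increasing functions to increasing functions.

With probability at least $\varepsilon$, the first $t_1$ field values are all at most $a$. With probability at least $\varepsilon$, they are all at least $b$. By monotonicity,

$$\Pi^{t_1}f(+)\le\varepsilon P^a_{t_1}f(+)+(1-\varepsilon)f(+),\qquad \Pi^{t_1}f(-)\ge\varepsilon P^b_{t_1}f(-)+(1-\varepsilon)f(-).$$

Subtracting and using Theorem 1,

$$\Pi^{t_1}f(+)-\Pi^{t_1}f(-)\le(1-\varepsilon)[f(+)-f(-)].$$

Iteration proves the first claim. Applied to $f=\sum_x\sigma_x$, it shows that the monotonically coupled copies from $+$ and $-$ differ at time $t$ with probability at most $2C|\Lambda|e^{-ct}$. This bounds the mixing time. ∎

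**Proof of Theorem 3.** (a) For a symmetric field law, the unique stationary law of a ferromagnet gives each spin mean zero. Suppose that the ball $B_R$ around $x$ contains no negative bond. Then

$$\big|\mathbb E[\sigma_x(t')\mid\sigma(t)]\big|\le Ce^{-c\min(t'-t,\,R)}\qquad(t'\ge t). \tag{10}$$

To see this, condition on the state at time $t'-\min(t'-t,\lfloor R/v\rfloor)$. By locality the particle may be replaced by the ferromagnet $B_R$, with error $Ce^{-R}$. Theorem 2 then applies.

Let $r_x$ be the distance from $x$ to the other component, and let $Q_x$ be the time average of $\sigma_x$. Expanding the square and using (10) with $R=r_x-1$ gives

$$\mathbb EQ_x^2\le C/\tau+Ce^{-cr_x}.$$

At most $CL_c^2r^2$ sites have $r_x=r$. By Minkowski's inequality,

$$\sqrt{\mathbb EQ_\alpha^2}\le C\tau^{-1/2}+CL_c^2/N_\alpha.$$

Since $N_c=L_c^3$, $N_{sh}\ge6L_c^2L_{sh}$ and $N=L^3$, all the stated bounds follow. If $J_{int}\ge0$, the whole particle is a ferromagnet and we may take $R=\infty$.

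(b) Choose $a<b<0$ with $\mathbb P(h\le a)>0$, and condition on $t_1$ consecutive field values being at most $a$. In a ferromagnet, Theorem 1 bounds the resulting mean of $\sigma_x$ above by its Gibbs mean in the field $b$. By Griffiths' inequality, this is at most $-c'$ for some $c'>0$.

By locality, the bound $-c'/2$ holds in the particle at all sites beyond a fixed distance from the interface. The other sites form a fraction $O(1/L)$. For large $L$ and any starting state, the total magnetization is thus negative after $t_1$ steps with probability at least $(c'/4)\,\mathbb P(h\le a)^{t_1}$. This bounds the mean waiting time. The finitely many remaining sizes are irreducible finite chains.

Finally, consider sweeps of exactly $N$ updates. The number of updates in $B_R$ during a sweep is binomial, within total variation distance $|B_R|/N$ of the Poisson number. In both schemes their positions are independent and uniform. The update sequences in $B_R$ over $t$ sweeps can therefore be coupled with failure probability at most $t|B_R|/N$.

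Restricting to $R\le C\log N$ adds $C(\log N)^4/N$ to (10). This adds $C(\log N)^2/\sqrt N\le C/L$ to the bounds in (a). In (b), both $R$ and $t_1$ are fixed, so the error tends to zero. ∎

This proof is local, so it applies equally to a homogeneous ferromagnet on a torus in any dimension. In particular, in the lattice model of [7], the escape time is bounded in $L$ at every positive temperature and every positive field variance. The order parameter also vanishes as $L,\tau\to\infty$.

### 3.5 The energy and the two branches

**Proof of Theorem 4.** Consider the infinite homogeneous lattice of either material, whose dynamics is defined by locality. Let $e_t(\beta)$ be the mean energy of a bond at time $t$, starting from $+$. This energy is a difference of two bounded increasing functions. Theorem 2 therefore gives $|e_{t+1}-e_t|\le Ce^{-ct}$, uniformly on compact intervals of $\beta$.

Condition on the field, the update times and the proposals. Let $\mathcal N$ count the updates linked to the bond by chains of updates. The conditional mean is a product of $\mathcal N$ one-site stochastic matrices applied to the bond energy.

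Each $\beta$-derivative of $\min(1,e^{-\beta\Delta H})$ is bounded uniformly in $\Delta H$ on such intervals, and the same holds for heat-bath probabilities. So the $k$-th derivative of the conditional mean is at most $C_k(1+\mathcal N)^k$. Locality and the Poisson moment bounds give $\mathbb E\mathcal N^k\le C_k(1+t)^{4k}$. Hence $|e_t^{(k)}|\le C_k(1+t)^{4k}$.

Apply the interpolation inequality

$$\|\varphi^{(k)}\|_\infty\le C_k\big(\|\varphi\|_\infty+\|\varphi\|_\infty^{1/2}\|\varphi^{(2k)}\|_\infty^{1/2}\big)$$

to $\varphi=e_{t+1}-e_t$. Every derivative of the series $\sum_t(e_{t+1}-e_t)$ then converges uniformly, so $e_\infty$ is smooth.

As in (10), a bond at distance $R$ from the interface and the surface has stationary mean energy within $Ce^{-cR}$ of this bulk value. The limiting energy per site is therefore the volume-weighted mean of two smooth functions. ∎

We finally identify the sense in which two transitions remain. Let $m_\alpha^*(T)$ be the zero-field spontaneous magnetization of bulk material $\alpha$, and let $T_\alpha^*$ be its critical temperature. In the representation used in Lemma 1, the spins $\xi_1$ of the shell contain a spin-1/2 system with coupling $J_{sh}$. Griffiths' inequality gives $T^*_{sh}\ge(J_{sh}/J_c)T_c^*$. The two temperatures are thus distinct for the ratio $J_c/J_{sh}=0.75$ used in [8].

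Start the particle from $+$, and let $M_\alpha(t)$ be the limit of $\mathbb E\,m_\alpha(t)$ as $L_c,L_{sh}\to\infty$. By locality, this is the mean spin in the infinite bulk material.

**Proposition 5.** *For the uniform field law of width $0<h_0\le1$,*

$$M_\alpha(t)\ge m_\alpha^*(T)-Ch_0\,[1+t+\log(1/h_0)]^3,$$

*with $C$ independent of $h_0$. Moreover,*

$$\lim_{t\to\infty}\lim_{h_0\to0}M_\alpha(t)=m^*_\alpha(T),\qquad \lim_{h_0\to0}\lim_{t\to\infty}M_\alpha(t)=0.$$

*Proof.* For $R\ge vt$, freezing the outside of $B_R$ at $+$ changes the mean at the centre by at most $2e^{-R}$. The frozen process dominates its Gibbs measure in the field $-h_0/2$. The mean of that measure at the centre is at least $m^*_\alpha-Ch_0R^3$, since its field derivative is at most $\beta|B_R|$. Taking $R=\lceil1+vt+\log(1/h_0)\rceil$ gives the inequality.

At fixed $t$, locality shows that $M_\alpha(t)$ tends to its zero-field value as $h_0\to0$. That value is at least $m_\alpha^*$. Its upper limit as $t\to\infty$ is at most the zero-field mean $\langle\sigma_x\rangle_R^+$ for every $R$, and these means decrease to $m_\alpha^*$. This proves the first limit. The second follows from Theorem 2. ∎

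As the temperature is lowered, a long-lived magnetization therefore appears first in the shell, at $T^*_{sh}$, and then in the core, at $T_c^*$. This suggests reading the two lines of [8] as finite-size and finite-time crossovers connected with these points. We do not derive the positions of those lines.

## 4. Concluding Remarks

A spatially uniform field with independent random values removes the memory of a finite-dimensional Ising ferromagnet at every positive temperature, at a rate independent of its size. For the core-shell particle in a symmetrically distributed field, the order parameters $O_c$, $O_{sh}$ and $O_{tot}$ vanish in the limit of large size and long observation. The limiting energy has no thermal singularity. These conclusions hold alike for uniform, bimodal and normal fields, which answers the question raised in [8] about the choice of distribution as far as the existence of the transitions is concerned.

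One case of the particle remains open. When $J_{int}<0$ and $L_{sh}$ stays fixed as the core grows, we control $Q_c$ and all the $O_\alpha$, but not the shell's magnetization per shell site, $Q_{sh}$. The proof also does not cover periodic fields, fields constrained to sum to zero over short windows [22], or fields redrawn after every single-spin update. Nor does it exclude the change from a unimodal to a bimodal magnetization histogram reported in [7]. Finally, our bounds on the lifetime of the ordered state are far apart, and its true growth as $h_0\to0$ is still to be determined.
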